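# Uncoupled Strategic Teaching in Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

Schipper showed that uncoupled learning of equilibrium can be exploited by a strategic teacher who knows the learner's payoffs. We show that the teacher does not need this knowledge. Draw the payoffs of two players independently from any full-support densities. There is an $\varepsilon>0$ such that every profile of uncoupled heuristics that reaches equilibrium merely in games with a dominant action lets a sufficiently patient player gain $\varepsilon$, on average over all games, by switching to another *uncoupled* heuristic. If play approaches coarse correlated equilibrium in almost all games, then every player has such a deviation, for any number of players and also with correlated payoffs. The impossibility persists on games with a pure equilibrium, ordinal potential games, and games with strategic complements. It fails when only games with a dominant action are played, although this class contains Schipper's counterexample.

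**Keywords:** Learning in games, uncoupled learning, strategic teaching, no-regret learning, repeated games with incomplete information, incentive compatibility.

**JEL-Classifications:** C72, C73, D82.

# 1 Introduction

A learning heuristic is uncoupled if it makes no use of the opponents' payoffs (Hart and Mas-Colell, 2003). Such heuristics can lead to correlated equilibrium in every game, and to pure Nash equilibrium whenever there is one (Hart and Mas-Colell, 2000, 2006). Schipper (2015, 2022) asked whether players would want to follow them. In his *learning game*, players choose heuristics and receive their long run payoffs averaged over games. His main result is that no uncoupled profile converging to stage-game equilibrium is a Nash equilibrium of the learning game.

That result gives the deviator an advantage: she may use the opponent's payoffs to decide when to teach him. If uncoupledness expresses that those payoffs are unobservable, it should bind her too. She must then teach every opponent who might be facing her, and her losses against some may outweigh her gains against others. Schipper notes that his deviation is uncoupled on two small neighborhoods of games, where the opponent's payoffs are essentially known. He cautions that a general impossibility result may be unavailable for uncoupled teachers (footnote 15; our comparisons and numbering refer to the 2015 version).

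In this paper we prove such a result. Theorem 1 improves on the original in three ways.

1. The teacher is uncoupled, and her beliefs can be given by any independent full-support prior.
2. Convergence is required only in games in which some player has a strictly dominant action, and only for expected frequencies.
3. The gain is bounded below uniformly over heuristics, so approximate equilibrium is ruled out too.

Theorem 1 covers long finite horizons and patient discounting, and it covers Schipper's lower limit of means for heuristics with finite memory. Two further results use his payoff criterion with no restriction on memory. Proposition 1 treats convergence to coarse correlated equilibrium, with any number of players and correlated payoffs. Proposition 2 treats three of his classes of games under his own notion of convergence, and implies his result for the class of all games. Proposition 3 shows why a new argument is needed: on a natural class containing his counterexample, uncoupled teaching can be made unprofitable.

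Several later papers study the manipulation of learners. Deng, Schneider, and Sivan (2019) show that an informed player can secure her Stackelberg payoff against a no-regret learner. Brown, Schneider, and Vodrahalli (2023) show that no-swap-regret algorithms are not in equilibrium in almost any game without a pure equilibrium. They, and Zhang, Ma, and Mazumdar (2025), also study teachers who first probe a learner with unknown payoffs. Probing relies on guarantees that the learner keeps against arbitrary opponents. We assume nothing off the path of play, so a learner may ignore or punish probing. Kolumbus and Nisan (2022) study misreporting to one's own learning agent in a given game. Shah and Marden (2026) show that completely uncoupled welfare-maximizing learning admits a completely uncoupled deviation that is profitable in *some* game. Neither of these two results accounts for the deviator's losses in the other games she might be playing.

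With uncoupled deviations, the learning game is a repeated game with two-sided incomplete information and known own payoffs (see Ananthakrishnan, Haghtalab, Podimata, and Yang, 2024, for a related model). Koren (1992) and Salomon and Forges (2015) give examples of such games that have no undiscounted equilibrium. These use particular priors on finitely many types, whereas Theorem 1 holds for every independent full-support density, including the uniform one. Foster and Young (2001) show that rational players with private payoffs may fail to approach equilibrium near matching pennies. Their result concerns period-by-period behavior rather than long run frequencies.

Section 2 sets up the model and Section 3 gives an example. Section 4 states the theorem, Section 5 its companions, and Section 6 the possibility result. Section 7 discusses what remains open. Proofs are in the appendix.

# 2 Model

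Rowena ($R$) and Colin ($C$) have action sets $A_i=\{1,\dots,m_i\}$ with $m_i\ge2$. Let $A=A_R\times A_C$. A payoff function, or *type*, of player $i$ is a point $u_i\in U_i=[0,1]^A$, and a game is a point $\mathbf u\in\mathbf U=U_R\times U_C$. Distances between types are in the supremum norm. For $\pi\in\Delta(A)$, the expected payoff is written $u_i\cdot\pi$.

A game is drawn once from a prior $\mu$ and is played in periods $t=1,2,\dots$ with perfect monitoring. We call $\mu$ an *independent full-support prior* if $\mu=\mu_R\otimes\mu_C$, where each $\mu_i$ is absolutely continuous and gives positive probability to every nonempty open subset of $U_i$. Lebesgue measure is an example.

**Definition 1 (Uncoupled)** *A learning heuristic $\sigma_i$ measurably assigns a behavior strategy to each game. It is uncoupled if this strategy depends only on $u_i$, in which case we write $\sigma_i(u_i)$.*

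An uncoupled heuristic has *finite memory* if each $\sigma_i(u_i)$ is generated by a finite automaton. The automaton may randomize, and its size may depend on $u_i$. Stationary heuristics with bounded recall have finite memory.

Let $\pi^T(\boldsymbol\sigma,\mathbf u)\in\Delta(A)$ be the expected empirical distribution of the first $T$ action profiles when the profile $\boldsymbol\sigma$ is used in $\mathbf u$. Define $\pi^\delta(\boldsymbol\sigma,\mathbf u)$ likewise, with weight $(1-\delta)\delta^{t-1}$ on period $t$. We consider three payoff criteria for the learning game:

$$V_i^T(\boldsymbol\sigma)=\int u_i\cdot\pi^T(\boldsymbol\sigma,\mathbf u)\,d\mu,\qquad V_i^\delta(\boldsymbol\sigma)=\int u_i\cdot\pi^\delta(\boldsymbol\sigma,\mathbf u)\,d\mu,$$

$$V_i(\boldsymbol\sigma)=\int\liminf_{T\to\infty}u_i\cdot\pi^T(\boldsymbol\sigma,\mathbf u)\,d\mu .$$

The last is Schipper's. A deviation $\tau_i$ *gains $\varepsilon$ in $V$* if $V_i(\tau_i,\sigma_{-i})\ge V_i(\boldsymbol\sigma)+\varepsilon$, and similarly for $V^T$ and $V^\delta$.

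Player $i$'s regret at $\pi\in\Delta(A)$ is

$$\rho_i(u_i,\pi)=\max_{b\in A_i}\Big(\sum_{a\in A}\pi(a)\,[u_i(b,a_{-i})-u_i(a)]\Big)^+ .$$

It is convex in $\pi$ and 2-Lipschitz in $u_i$. Put $\rho(\mathbf u,\pi)=\sum_i\rho_i(u_i,\pi)$. The distribution $\pi$ is a *coarse correlated equilibrium* of $\mathbf u$ if $\rho(\mathbf u,\pi)=0$.

**Definition 2 (Convergence)** *A profile $\boldsymbol\sigma$ converges strongly in $\mathbf u$ if, almost surely, play eventually settles on a pure Nash equilibrium of $\mathbf u$. It converges weakly in $\mathbf u$ if $\rho(\mathbf u,\pi^T(\boldsymbol\sigma,\mathbf u))\to0$.*

Strong convergence is Schipper's notion. It implies weak convergence. So does convergence in probability of the empirical distributions to the set of Nash, correlated, or coarse correlated equilibria.

A type is *generic* if all its entries differ, and a game is generic if both types are. Let $\mathbf D$ be the class of generic games in which at least one player has a strictly dominant action. In such a game the only coarse correlated equilibrium is the dominant action paired with the best response to it. This profile is also the only rationalizable profile, the only iteratively admissible profile, and the only minimal curb set.

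# 3 A Simple Example

Consider $2\times2$ games under Lebesgue measure. In Schipper's counterexample, Rowena has a dominant row and pretends that the other row is dominant, because she knows that this moves Colin to a column she prefers. For an uncoupled Rowena this is a mistake. Colin's best response to either row is uniformly distributed, so she merely plays a dominated row against the same distribution of columns.

A profitable pretense is found elsewhere. Suppose that play reaches Nash equilibrium in every game, and that up to rescaling Rowena's payoffs are

$$w^r=\begin{pmatrix}0&0\\ r&-1\end{pmatrix},\qquad r>0 .$$

Let her behave as type $w^s$, where $0<s\ll r$. There are three cases.

- If Colin has a dominant action, the outcome does not change.
- If the game has no pure equilibrium, her payoff rises from $0$ to $p(r-s)/(1+s)$, where $p$ is the probability of row 2 that makes Colin indifferent. Manipulations of this kind appear in Schipper (2015, Section 7) and Kolumbus and Nisan (2022).
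- If the game has two pure equilibria, the heuristics may punish her by selecting her favorite, $(2,1)$, less often.

Her gain in the second case is of order $r$. To offset it, the probability of $(2,1)$ must fall by an amount that does not vanish with $r$. But a probability cannot fall by a fixed amount at every step of a long sequence $r_0\gg r_1\gg r_2\gg\cdots$. So some type in the sequence gains by imitating the next. Lemmas 1 and 2 in the appendix make this precise, for games of any size and for approximate coarse correlated equilibria.

# 4 Incentives for Uncoupled Teaching

The example assumes convergence in all games. The main result needs it only in $\mathbf D$.

**Theorem 1** *For every independent full-support prior $\mu$ there is an $\varepsilon>0$ with the following property. Let $\boldsymbol\sigma$ be any profile of uncoupled heuristics that converges weakly in $\mu$-almost every game in $\mathbf D$.*

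*(i) For all sufficiently large $T$, some player has an uncoupled deviation that gains $\varepsilon$ in $V^T$. The same holds in $V^\delta$ for all $\delta$ sufficiently close to 1.*

*(ii) Along any sequence of horizons tending to infinity, or of discount factors tending to 1, a single uncoupled deviation gains $\varepsilon$ at infinitely many terms.*

*(iii) If $\boldsymbol\sigma$ has finite memory, some player has an uncoupled deviation that gains $\varepsilon$ in $V$.*

All solution concepts in Schipper's Proposition 1 coincide on $\mathbf D$, so the theorem covers all of them. Part (i) also gives the version of the impossibility for patient discounting that he conjectures in his footnote 5.

The proof is in Appendix A.2. It supposes that no uncoupled deviation pays and proceeds in three steps.

First, some types of Rowena have a dominant row but care almost only about Colin's column. Convergence in $\mathbf D$ fixes the distribution of columns that they obtain. Since they do not deviate, Rowena can have almost no influence on Colin's expected long run frequencies.

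Second, an opponent whose frequencies she cannot influence cannot punish her. She can wait until long run play is predictable and then switch to a constant action. Her long run regret must therefore be small on average over *all* games, and so must Colin's.

Third, play is thus close to coarse correlated equilibrium, and the argument of Section 3 produces a profitable deviation after all.

# 5 How General is the Impossibility?

A *pretense* of player $i$ is given by a measurable set $S\subseteq U_i$ and a type $u_i'$. It follows $\sigma_i(u_i')$ if $u_i\in S$, and $\sigma_i(u_i)$ otherwise. A pretense is uncoupled and never leaves the paths of play that $\boldsymbol\sigma$ itself generates.

The definitions of Section 2 extend to $n\ge2$ players, each with at least two actions. Call $\mu$ *regular* if it has a continuous, strictly positive density $f$ on $\mathbf U$ with respect to an independent full-support prior $\mu_1\otimes\dots\otimes\mu_n$. This allows payoffs to be correlated across players.

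**Proposition 1** *For every $n\ge2$ and every regular prior $\mu$ there is an $\varepsilon>0$ such that, if an uncoupled profile converges weakly in $\mu$-almost every game, then every player has a pretense that gains $\varepsilon$ in $V$.*

This applies to every profile of no-regret heuristics. The proof also applies to a mediator: no measurable selection of coarse correlated equilibria from reported payoffs is Bayesian incentive compatible, even if the mediator can enforce the selected distribution.

We now return to two players and restrict the class of games. In a restricted class a player's own payoffs may be informative about her opponent's, so a separate argument is needed. Strategic complements means increasing differences in the given order of actions.

**Proposition 2** *Let $\mathbf U'$ be the class of generic games with a pure Nash equilibrium, of generic ordinal potential games, or of generic games with strategic complements. Let $\mu$ be uniform on $\mathbf U'$. There is an $\varepsilon>0$ such that, if an uncoupled profile converges strongly in every game in $\mathbf U'$, then some player has a pretense that gains $\varepsilon$ in $V$.*

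For the first two classes, the proof shows that each player can secure her favorite equilibrium in certain coordination games in which the two favorites differ. Schipper's result for the class of all games follows, with a uniform gain, because a coupled teacher can use the pretense exactly when the game lies in $\mathbf U'$. The proofs are in Appendices A.3 and A.4.

# 6 A Possibility Result

Theorem 1 assumes convergence only in $\mathbf D$, but it matters that other games are played as well.

**Proposition 3** *Let $\mu$ be uniform on $\mathbf D$. There is an uncoupled profile with finite memory that converges strongly in every game in $\mathbf D$ and against which no uncoupled deviation raises a player's payoff $V_i$.*

The proof is in Appendix A.5. Both games of Schipper's counterexample have neighborhoods in $\mathbf D$, so a coupled teacher does gain against this profile. Thus impossibility with coupled teachers does not in general imply impossibility with uncoupled ones.

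# 7 Discussion

**Coupled Teachers**

If the teacher knows the opponent's payoffs, the convergence assumption can be dropped entirely.

**Proposition 4** *Under any independent full-support prior, every uncoupled profile admits a possibly coupled deviation that raises the deviator's payoff $V_i$.*

We claim no novelty for the idea of this proposition. Its proof, in Appendix A.6, applies to both players the reputation argument for conflicting interests (Schmidt, 1993). Related non-existence examples are given by Koren (1992) and Hörner and Lovo (2009).

**Limits of the Results**

We do not know whether the convergence assumption can also be dropped from Theorem 1. Our constants $\varepsilon$ are very small and depend on the prior and the action sets. The patience needed in Theorem 1(i) may depend on the heuristics.

One case under the criterion $V$ also remains open: a prior on all games, together with heuristics that have infinite memory and fail to converge weakly on a positive-measure set of games. Such a learner can answer a deviation by cycling through his actions in ever longer blocks. This can depress the lower limit of the average payoff for all of the teacher's types at once, which defeats the first step of our proof. By Theorem 1(i), such heuristics are still exploitable at every sufficiently long finite horizon, provided they converge in $\mathbf D$.

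# A Proofs

## A.1 Two Lemmas

In this subsection there are $n\ge2$ players, and player 1 is the teacher. Let $e=(2,1,\dots,1)\in A$. For $r\in[0,1]$ define

$$w^r(a)=\begin{cases}0&\text{if }a_1=1,\\ r&\text{if }a=e,\\ -1&\text{otherwise,}\end{cases}\qquad u^r=\frac{1+w^r}{2}\in U_1 .$$

For $\pi\in\Delta(A)$ put $x(\pi)=\pi(e)$ and $y(\pi)=\pi(a_1\ne1,\ a\ne e)$. Then $w^r\cdot\pi=rx(\pi)-y(\pi)$.

Let $G\subseteq U_{-1}$ be the nonempty open set on which each of the following switches gains more than $1/2$:

- player 2 switches to action 1 at a profile with $a_1=1$ and $a_2\neq1$;
- player 2 switches to action 2 at $e$;
- a player $j\ge3$ switches to action 1 at a profile with $a_j\ne1$.

**Lemma 1** *If $\|u_1-u^r\|\le\eta$, then for all $u_{-1}$ and all $\pi\in\Delta(A)$,*

$$\frac r{15}\mathbf 1_G(u_{-1})-4\eta-2\rho(\mathbf u,\pi)\ \le\ y(\pi)\ \le\ r+4\eta+2\rho(\mathbf u,\pi).$$

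*Proof.* Write $x,y$ for $x(\pi),y(\pi)$. Let $s=\pi(1,\dots,1)$ and $z=\pi(a_1=1)-s$, so that $s+z+x+y=1$. Put

$$\rho'=2\rho_1(u^r,\pi)\le2\rho_1(u_1,\pi)+4\eta,\qquad \rho''=\sum_{j\ge2}\rho_j(u_j,\pi).$$

Here $\rho'$ is player 1's regret under the payoff function $w^r$. Her regret for action 1 gives $y-rx\le\rho'$, which proves the upper bound.

The lower bound is trivial outside $G$, so let $u_{-1}\in G$. Under $w^r$, action 2 earns at least $r(s+x)-z-y$. Hence

$$rs-z\le\rho'.\tag{1}$$

If player 2 switches to action 1, he gains at least $1/2$ where $a_1=1\ne a_2$, and nothing where $a_2=1$. He loses at most 1 on the remaining profiles, which have mass at most $y$. So $\pi(a_1=1\neq a_2)\le2y+2\rho_2(u_2,\pi)$. For $j\ge3$ we have $\pi(a_j\ne1)\le2\rho_j(u_j,\pi)$. Adding these bounds gives

$$z\le2y+2\rho''.\tag{2}$$

Player 2's regret for action 2 gives $x/2-(1-x)\le\rho''$, so $s+z+y\ge1/3-\rho''$. Using $r\le1$, then (1), then (2),

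$$\frac r3\le rs+z+y+\rho''\le\rho'+2z+y+\rho''\le5y+\rho'+5\rho''.$$

This implies the lower bound. $\square$

The next lemma is a discrete relative of the envelope argument of mechanism design (Myerson, 1981), with $x$ as the allocation and $y$ as the payment.

**Lemma 2** *For every regular prior $\mu$ there is an $\varepsilon_0\in(0,1)$ with the following property. Let $p^T:\mathbf U\to\Delta(A)$, $T\geq1$, be measurable, and put*

$$\bar\rho(\mathbf u)=\limsup_T\rho(\mathbf u,p^T(\mathbf u)),$$

$$g(\mathbf u,u_1')=\liminf_Tu_1\cdot p^T(u_1',u_{-1})-\liminf_Tu_1\cdot p^T(\mathbf u).$$

*If $\int\bar\rho\,d\mu\le\varepsilon_0$, then there are nonempty open sets $S,S'\subseteq U_1$ such that*

$$\Gamma(S,S'):=\int_{S'}\int_{S\times U_{-1}}g(\mathbf u,u_1')\,d\mu(\mathbf u)\,d\mu_1(u_1'\mid S')\ \ge\ \varepsilon_0 .$$

*Proof.* Let $0<m\le f\le M$, and let $\mu_{-1}=\mu_2\otimes\dots\otimes\mu_n$. Put

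$$\kappa=\int_Gf(u^0,u_{-1})\,d\mu_{-1}>0,\qquad\theta=\frac{\kappa}{60(M+1)}<\frac1{60},\qquad K=\left\lceil \frac{60M}{\kappa}\right\rceil .$$

By uniform continuity, choose $r_0\in(0,1]$ such that $|f(u_1,u_{-1})-f(u^0,u_{-1})|\le\theta$ whenever $\|u_1-u^0\|\le r_0$. Let $r_k=\theta^kr_0$ for $0\le k\le K$, and let $\eta=\theta r_K/12$. Let $S_k\subseteq U_1$ be the open ball of radius $\eta$ around $u^{r_k}$. Each $S_k$ lies within $r_0$ of $u^0$. Finally set

$$\alpha=\min_k\mu_1(S_k)>0,\qquad\varepsilon_0=\frac{m\alpha r_K\kappa}{480M}.$$

These choices depend only on the prior.

Let $\xi(\mathbf u)=\liminf_Tx(p^T(\mathbf u))$. Take $k<K$, $u_1\in S_k$ and $u_1'\in S_{k+1}$, and write $\mathbf u'=(u_1',u_{-1})$. For every $\pi$, the number $2u_1\cdot\pi-1$ is within $2\eta$ of $r_kx(\pi)-y(\pi)$. The two bounds of Lemma 1 therefore give

$$\liminf_T\,\big(2u_1\cdot p^T(\mathbf u)-1\big)\le r_k\xi(\mathbf u)-\frac{r_k}{15}\mathbf 1_G(u_{-1})+6\eta+2\bar\rho(\mathbf u),$$

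$$\liminf_T\,\big(2u_1\cdot p^T(\mathbf u')-1\big)\ge r_k\xi(\mathbf u')-\theta r_k-6\eta-2\bar\rho(\mathbf u').$$

Since $12\eta\le\theta r_k$, subtraction yields

$$g(\mathbf u,u_1')\ge\frac{r_k}{2}B-\bar\rho(\mathbf u)-\bar\rho(\mathbf u'),\quad\text{where }B=\xi(\mathbf u')-\xi(\mathbf u)+\frac{\mathbf 1_G(u_{-1})}{15}-2\theta.\tag{3}$$

Let $\langle\cdot\rangle_k$ denote expectation when $u_1$, $u_1'$ and $u_{-1}$ are drawn independently from $\mu_1(\cdot\mid S_k)$, $\mu_1(\cdot\mid S_{k+1})$ and $\mu_{-1}$. For $0\le k\le K$ define

$$X_k=\iint\xi(\mathbf u)f(u^0,u_{-1})\,d\mu_{-1}\,d\mu_1(u_1\mid S_k)\in[0,M].$$

As $|B|\le2$, replacing $f(\mathbf u)$ by $f(u^0,u_{-1})$ changes $\langle Bf(\mathbf u)\rangle_k$ by at most $2\theta$. Thus

$$\langle Bf(\mathbf u)\rangle_k\ge X_{k+1}-X_k+\frac\kappa{15}-2\theta M-2\theta=X_{k+1}-X_k+\frac\kappa{30}.$$

The $K$ differences $X_{k+1}-X_k$ sum to at least $-M$, so one of them is at least $-\kappa/60$. Fix this $k$. Then $\langle Bf(\mathbf u)\rangle_k\ge\kappa/60$.

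The integral of $\bar\rho$ with respect to $\mu_1\otimes\mu_{-1}$ is at most $\varepsilon_0/m$. So $\langle\bar\rho(\mathbf u)f(\mathbf u)\rangle_k$ and $\langle\bar\rho(\mathbf u')f(\mathbf u)\rangle_k$ are each at most $M\varepsilon_0/(m\alpha)=r_K\kappa/480$. By (3),

$$\Gamma(S_k,S_{k+1})=\mu_1(S_k)\,\langle g\,f(\mathbf u)\rangle_k\ge\alpha\Big(\frac{r_K\kappa}{120}-\frac{r_K\kappa}{240}\Big)\ge\varepsilon_0.\qquad\square$$

## A.2 Proof of Theorem 1

**Constants.** Take $\varepsilon_0$ from Lemma 2, with Rowena as player 1 and $f=1$. Let $\eta=\varepsilon_0/(16|A|)$. We use a finite family of *test sets* $S\subseteq U_R$, each lying within $\eta$ of a center $c_S\in U_R$.

- For each column $b$, the set $S^b$ consists of the generic types within $\eta$ of the indicator of column $b$ for which row 1 is strictly dominant. Its center is that indicator.
- The other test sets form a finite partition of $U_R$ into boxes with nonempty interior and diameter at most $\eta$. Any point of a box serves as its center.

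Define Colin's test sets symmetrically. All test sets have positive probability. Let $\varepsilon$ be $\eta$ times the smallest of these probabilities. Then $0<\varepsilon<\varepsilon_0$.

**Simple deviations.** If $\mu_i(S')>0$, let $\sigma_{S'}$ be the strategy that privately draws a type $u_i'$ from $\mu_i(\cdot\mid S')$ and follows $\sigma_i(u_i')$. By Kuhn's theorem we regard it as a behavior strategy. A *simple strategy* is some $\sigma_{S'}$, possibly modified to play a fixed action forever after certain histories of a fixed length. A *simple deviation* uses one simple strategy on a measurable set of types and follows $\sigma_i$ elsewhere. It is uncoupled.

We prove (ii) with a simple deviation. Fix a sequence of horizons or discount factors, indexed by $k$. Let $\Pi^k\in\Delta(A)$ be the corresponding weighted empirical distribution of the realized path. The weight of each fixed period tends to zero as $k\to\infty$.

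Suppose that every simple deviation gains $\varepsilon$ at only finitely many $k$. Let $\operatorname{Lim}$ denote the limit along a fixed free ultrafilter on the indices. (Generalized limits are a standard device in repeated games with incomplete information; see Hart, 1985.) Then the $\operatorname{Lim}$ of the gain from each simple deviation is at most $\varepsilon$.

For a simple strategy $\tau$ of Rowena, let $\mathbb E_\tau$ denote expectation when she plays $\tau$ and Colin plays $\sigma_C(u_C)$ with $u_C$ drawn from $\mu_C$. Let $q(\tau)=\operatorname{Lim}\mathbb E_\tau[\Pi^k]$. By independence, using $\tau$ on a test set $S$ changes her payoff at index $k$ by at least

$$\mu_R(S)\Big(c_S\cdot\big(\mathbb E_\tau[\Pi^k]-\mathbb E_{\sigma_S}[\Pi^k]\big)-2\eta\Big).$$

Since $\varepsilon\le\eta\,\mu_R(S)$, it follows that

$$c_S\cdot\big(q(\tau)-q(\sigma_S)\big)\le3\eta.\tag{4}$$

**Step 1: Rowena has little influence on Colin's frequencies.** Let $\beta\in\Delta(A_C)$ be the distribution under $\mu_C$ of Colin's best response to row 1. Almost every game in $S^b\times U_C$ belongs to $\mathbf D$, and its only coarse correlated equilibrium is row 1 paired with that best response. By weak convergence, $\pi^T$ tends to this point mass in almost all of these games. So does

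$$\pi^\delta=(1-\delta)^2\sum_{T\ge1}T\delta^{T-1}\pi^T\quad\text{as }\delta\to1.$$

By bounded convergence, the column marginal of $q(\sigma_{S^b})$ is $\beta$ for every $b$.

Now (4) with $S=S^b$ says that $q(\tau)$ gives column $b$ probability at most $\beta(b)+3\eta$. This holds for every $b$, so the column marginal of $q(\tau)$ is within total variation distance $3m_C\eta$ of $\beta$. Hence, for all simple strategies $\tau,\tau'$ and every $h\in[0,1]^A$ that depends only on the column,

$$|h\cdot(q(\tau)-q(\tau'))|\le6m_C\eta.\tag{5}$$

**Step 2: Long run regret is small.** Let $P$ be the joint law of the game and the path under $\mu$ and $\boldsymbol\sigma$, with expectation $\mathbb E$. Let $\mathcal F$ be the $\sigma$-field generated by the path.

For each $a\in A$, the set function $E\mapsto\operatorname{Lim}\mathbb E[\mathbf 1_E\Pi^k(a)]$ on $\mathcal F$ is nonnegative, finitely additive, and bounded above by $P$. It is therefore countably additive and has an $\mathcal F$-measurable density $\Pi(a)$. These densities sum to one almost surely, so we may take $\Pi\in\Delta(A)$. For every bounded random variable $Z$,

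$$\mathbb E[Z\Pi]=\operatorname{Lim}\mathbb E[Z\Pi^k].\tag{6}$$

For $\mathcal F$-measurable $Z$ this follows by uniform approximation with simple functions. For general $Z$ it follows by conditioning on $\mathcal F$.

Fix a box $S$ of the partition, with center $c$. Fix a row $b$ and an event $E$ determined by the first $t$ periods. Let $\tau$ follow $\sigma_S$, except that on $E$ it plays row $b$ from period $t+1$ on. Define

$$\nu=\operatorname{Lim}\mathbb E_\tau[\mathbf 1_E\Pi^k],\qquad\nu'=\operatorname{Lim}\mathbb E_{\sigma_S}[\mathbf 1_E\Pi^k]=\mathbb E[\mathbf 1_E\Pi\mid u_R\in S].$$

The last equality uses independence and (6). The two strategies induce the same measure on paths outside $E$, so $q(\tau)-q(\sigma_S)=\nu-\nu'$.

Let $h_b(a)=c(b,a_C)$, which depends only on the column. The weight of the first $t$ periods vanishes, so $\nu$ is supported on row $b$ and $c\cdot\nu=h_b\cdot\nu$. By (4) and (5),

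$$\mathbb E[\mathbf 1_E\,(h_b-c)\cdot\Pi\mid u_R\in S]=c\cdot(\nu-\nu')-h_b\cdot(\nu-\nu')\le3\eta+6m_C\eta .$$

Events determined by finitely many periods form an algebra generating $\mathcal F$. They therefore approximate every event of $\mathcal F$ in the measure $P(\cdot\mid u_R\in S)$. As the integrand is bounded, the bound on the left-hand side extends to all $E\in\mathcal F$.

Apply it to $E=\{(h_b-c)\cdot\Pi>0\}$, sum over the rows $b$, and use the Lipschitz property of regret. This gives

$$\mathbb E[\rho_R(u_R,\Pi)\mid u_R\in S]\le m_R(3\eta+6m_C\eta)+2\eta\le8|A|\eta .$$

Now average over the boxes. The same argument, with the same $\Pi$, applies to Colin. Therefore $\mathbb E[\rho(\mathbf u,\Pi)]\le16|A|\eta=\varepsilon_0$.

**Step 3: A profitable deviation.** Let $p:\mathbf U\to\Delta(A)$ be a version of $\mathbb E[\Pi\mid\mathbf u]$. By convexity of regret, $\int\rho(\mathbf u,p(\mathbf u))\,d\mu\le\varepsilon_0$. Lemma 2, with $p^T=p$ for all $T$, gives sets $S,S'\subseteq U_R$ with $\Gamma(S,S')\ge\varepsilon_0$.

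Let Rowena use $\sigma_{S'}$ on $S$. By independence and (6),

$$q(\sigma_{S'})=\iint p(u_R',u_C)\,d\mu_C\,d\mu_R(u_R'\mid S').$$

Using (6) again, the $\operatorname{Lim}$ of her gain is

$$\int_Su_R\cdot q(\sigma_{S'})\,d\mu_R-\int_{S\times U_C}u_R\cdot p(\mathbf u)\,d\mu=\Gamma(S,S')\ge\varepsilon_0>\varepsilon .$$

This contradiction proves (ii).

**Parts (i) and (iii).** If (i) failed, there would be a sequence of horizons tending to infinity, or of discount factors tending to 1, at which no uncoupled deviation gains $\varepsilon$. This contradicts (ii).

For (iii), take a simple deviation that gains $\varepsilon$ in $V^T$ for infinitely many $T$. Condition on the game, on the privately drawn type, and on the history up to the switching date if there is one. From then on play is generated by a time-homogeneous finite Markov chain, so its expected empirical distributions converge. By bounded convergence, $\pi^T$ converges in every game, both under $\boldsymbol\sigma$ and under the deviation. Hence $V_i^T\to V_i$ for both profiles, and the deviation gains $\varepsilon$ in $V$. $\square$

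## A.3 Proof of Proposition 1

Apply Lemma 2 to $p^T=\pi^T(\boldsymbol\sigma,\cdot)$, for which $\bar\rho=0$ almost everywhere. For some $u_1'\in S'$, the inner integral in $\Gamma(S,S')$ is at least $\varepsilon_0$. Because $\boldsymbol\sigma$ is uncoupled, this integral is exactly the gain in $V$ from the pretense $(S,u_1')$. Repeat the argument with each player in the role of player 1, and let $\varepsilon$ be the smallest of the resulting constants.

For the remark on mediators, let $p^T$ be the mediator's selection for every $T$. $\square$

## A.4 Proof of Proposition 2

All types in this proof are generic. Let $\lambda_i$ be Lebesgue measure on $U_i$. We compute gains with unnormalized Lebesgue measure on $\mathbf U'$, since normalizing only enlarges positive gains. Write $\psi(b)$ for Colin's best response to row $b$, which depends on $u_C$.

**Games with a pure equilibrium, and ordinal potential games.** A generic game is an ordinal potential game if and only if its graph of unilateral improvements has no cycle, and it then has a pure equilibrium. Membership in either class depends only on how each player ranks her own actions against each action of the opponent.

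Let $O_R$ be the set of types that rank the rows $1\succ2\succ3\succ\cdots$ in column 1, and $2\succ1\succ3\succ\cdots$ in every other column. Let $O_C$ be the set of types that rank the columns $2\succ1\succ3\succ\cdots$ in row 2, and $1\succ2\succ3\succ\cdots$ in every other row.

A game in $O_R\times O_C$ has exactly two pure equilibria, $(1,1)$ and $(2,2)$, and it has no improvement cycle. Indeed, both players must move in a cycle. An improvement from an action above 2 lowers its index, and no improvement leads from $\{1,2\}$ to an action above 2. So a cycle stays in $\{1,2\}^2$, where every improvement ends at an equilibrium. Thus $O_R\times O_C\subseteq\mathbf U'$.

For $u_R\in O_R$, the set $H=\{u_C:(u_R,u_C)\in\mathbf U'\}$ does not depend on $u_R$. Let $H_1=\{u_C\in H:\psi(1)=1\}$, which contains $O_C$. On $O_R\times H$ the only possible pure equilibria are $(1,1)$, present when $u_C\in H_1$, and $(2,\psi(2))$, present when $\psi(2)\ne1$. Let $p(\mathbf u)$ be the probability that play settles on $(1,1)$, and define

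$$d(u_R)=\int_{H_1}\big(1-p(u_R,u_C)\big)\,d\lambda_C .$$

Let $Z_R\subseteq O_R$ consist of the types with payoff above $3/4$ at $(1,1)$ and below $1/4$ elsewhere. Define $Z_C\subseteq O_C$ likewise with $(2,2)$. Put $\zeta=\lambda_R(Z_R)\lambda_C(Z_C)>0$ and $\eta=\zeta/20$. Let $S_R\subseteq O_R$ consist of the types within $\eta$ of the indicator of column 1, and $S_C\subseteq O_C$ of those within $\eta$ of the indicator of row 2. Put $\varepsilon=\eta\min_i\lambda_i(S_i)>0$. Suppose that no pretense gains $\varepsilon$.

Let $\bar u_R$ rank the rows $1\succ2\succ\cdots$ in every column. Every game $(\bar u_R,u_C)$ has no improvement cycle, and its only pure equilibrium is $(1,\psi(1))$. Integrating over $H$, a type $u_R\in S_R$ earns at least $\lambda_C(H_1)-\eta$ by imitating $\bar u_R$. It earns at most $\lambda_C(H_1)-d(u_R)+\eta$ under $\boldsymbol\sigma$. So $\int_{S_R}(d-2\eta)\,d\lambda_R<\varepsilon$, and some $u_R'\in S_R$ has $d(u_R')\le3\eta$.

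A type $u_R\in Z_R$ that imitates $u_R'$ gains

$$\int_{H_1}\big(p(u_R',u_C)-p(u_R,u_C)\big)\big(u_R(1,1)-u_R(2,\psi(2))\big)\,d\lambda_C\ \ge\ \tfrac12d(u_R)-d(u_R'),$$

because the second factor lies in $[1/2,1]$. Hence $\int_{Z_R}d\,d\lambda_R\le2(\varepsilon+3\eta)\le8\eta$. As $Z_C\subseteq H_1$, the integral of $1-p$ over $Z_R\times Z_C$ is at most $8\eta$.

Exchanging the players and the labels 1 and 2 shows that the integral of $p$ over $Z_R\times Z_C$ is also at most $8\eta$. Adding the two bounds gives $\zeta\le16\eta$, a contradiction.

**Games with strategic complements.** Here $\mathbf U'=I_R\times I_C$, where $I_i$ is the set of generic types with increasing differences. On $I_C$ the map $\psi$ is nondecreasing. So, with all sets taken within $I_C$,

$$\gamma:=\lambda_C(\psi(1)=1)-\lambda_C(\psi(m_R)=1)=\lambda_C\big(\psi(1)=1\ne\psi(m_R)\big).$$

This is positive, as small perturbations of a rescaling of $(a_R-\frac32)a_C$ show.

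Let $S\subseteq I_R$ consist of the types within $\gamma/4$ of the indicator of column 1 for which row $m_R$ is strictly dominant. It has positive measure: add a small positive multiple of $a_Ra_C$ to that indicator, rescale, and perturb. Let $\bar u_R\in I_R$ have row 1 strictly dominant. A perturbed rescaling of $a_R(a_C-m_C-1)$ is such a type.

On $S$, imitating $\bar u_R$ changes the long run column from $\psi(m_R)$ to $\psi(1)$. This pretense therefore gains at least $\lambda_R(S)\gamma/2$. $\square$

## A.5 Proof of Proposition 3

A player with a strictly dominant action always plays it. Any other player chooses action 1 in period 1, and thereafter always plays her lowest best response to the opponent's first action. This profile is uncoupled and has finite memory. In every game in $\mathbf D$ it plays the equilibrium from period 2 on.

Consider an uncoupled deviation by Rowena. If her type has no dominant action, then almost surely Colin has one and plays it regardless of what she does. She already best responds to it from period 2 on.

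Suppose instead that she has a dominant row $b$. Conditional on her type, $u_C$ is uniform on $U_C$. From period 2 on Colin plays his best response to her first action, whether or not he has a dominant action. Her first action is independent of $u_C$, so this column is uniformly distributed. Her expected long run payoff is thus at most the average of her payoffs in row $b$, which is what the profile gives her. The argument for Colin is symmetric. $\square$

## A.6 Proof of Proposition 4

Suppose that no deviation is profitable. A coupled deviator can use a given behavior strategy exactly in the games where it helps. So each fixed behavior strategy is unprofitable in almost every game.

Let $\eta=1/50$. Define $\chi_i(a)=1/2$ if $a_i\ne1$, $\chi_i(a)=1$ if $a_i=1\ne a_{-i}$, and $\chi_i(1,1)=0$. By Fubini's theorem there is a type $u_R'$ within $\eta$ of the indicator of row 1 such that, for almost every $u_C$, neither player gains in $(u_R',u_C)$ by playing a constant action. Take such a $u_C$ within $\eta$ of $\chi_C$, and write $\pi^T=\pi^T(\boldsymbol\sigma,(u_R',u_C))$.

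Rowena's constant action 1 guarantees her $1-\eta$, so $\limsup\pi^T(a_R\ne1)\le2\eta$. Colin's constant action 2 guarantees him $1/2-\eta$, so $\liminf\chi_C\cdot\pi^T\ge1/2-2\eta$. Since

$$\chi_C\cdot\pi\le\tfrac12+\tfrac12\pi(a_R\ne1)-\tfrac12\pi(1,1),$$

we get $\limsup\pi^T(1,1)\le6\eta$. Hence $\liminf\pi^T(a_R=1\ne a_C)\ge1-8\eta$.

In almost every game within $\eta$ of $(\chi_R,\chi_C)$, Rowena would thus earn at least $1-9\eta$ by playing $\sigma_R(u_R')$. She must earn at least that much under $\boldsymbol\sigma$, and by symmetry so must Colin. But the two payoffs sum to at most $3/2+2\eta<2-18\eta$, a contradiction. $\square$
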